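\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The Yule-$\Lambda$ Nested Coalescent: A Short Proof of Existence and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recursive distributional equation (RDE) for the number of lineages per species in the Yule-$\Lambda$ nested coalescent with species merger rate $c$. Gui proved that it has exactly one solution with finite mean when $c<\int_0^1x^{-1}\Lambda(dx)<\infty$. We give a short proof, based on the fact that an added lineage is less likely to avoid all mergers when more lineages are present. The proof also shows that this solution attracts every distribution with finite mean. We then recover Gui's limit theorem for the model, and show that in the same range of $c$ the RDE has solutions with infinite mean if and only if $c>\Lambda(\{1\})$.
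\end{abstract}

\section{Introduction}
When genes are sampled from several species, their ancestral lineages merge inside a species tree which is itself random. The number of lineages carried by one ancestral species then satisfies a recursion along that tree. This note is about the fixed points of the recursion. We begin by recalling the processes involved.

\subsection{The $\Lambda$-coalescent}
Pitman \cite{pitman} and Sagitov \cite{sagitov} extended Kingman's coalescent \cite{kingman} by allowing many lineages to merge at once. Fix a probability measure $\Lambda$ on $[0,1]$ and a random variable $X$ with law $\Lambda$. The $\Lambda$-coalescent on a finite set starts from the partition into singletons, and while $b$ blocks are present, any given $k\geqslant2$ of them merge at rate
$$\lambda_{b,k}=E\left[X^{k-2}(1-X)^{b-k}\right].$$
The process is \emph{consistent} \cite{pitman}: its restriction to a subset is the $\Lambda$-coalescent on that subset. It can therefore be defined on $\mathbb{N}^+=\{1,2,\ldots\}$. We write $L_n(t)$ for the number of blocks at time $t$ that meet $[n]=\{1,\ldots,n\}$, and $L_\infty(t)$ for the total number of blocks.

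Throughout the paper,
$$a=E[1/X]<\infty,\qquad \ell=P(X=1).$$
We use the standard Poisson construction. Take a Poisson process of points $(t,x)$ with intensity $dt\times x^{-2}\Lambda(dx)$. Each point \emph{marks} every positive integer independently with probability $x$, and at time $t$ the blocks whose smallest elements it marks are merged. This gives the rates $\lambda_{b,k}$. Note that a given integer is marked at rate $a$.

\subsection{Nested Coalescents}
A general class of Markov models for a gene tree inside a species tree was introduced in \cite{bdls}. The case in which both trees are Kingman coalescents is analysed in \cite{brss} and \cite{ls}. Gui studied Yule species trees, first with Kingman gene trees \cite{guiK} and then with $\Lambda$-coalescent gene trees \cite{gui}.

The main theorem of \cite{gui} is that the associated RDE has a unique solution with finite mean when $c<a$. The uniqueness proof there, which is the only one we know of, derives a functional equation for the generating function of a solution. It then proves Lipschitz dependence on $c$ by means of five coupled tree models, and reaches a contradiction by examining where generating functions with different values of $c$ cross. The proof below keeps $c$ fixed and uses no generating functions.

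\subsection{Definition of the Yule-$\Lambda$ Nested Coalescent Model}
Initially there are $s$ species, and the $k$th holds $n_k\in\mathbb{N}^+\cup\{\infty\}$ lineages. Lineages coalesce according to independent $\Lambda$-coalescents, one in each species. Every species dies at rate $c>0$ and passes its lineages to a uniformly chosen surviving species. The process ends when the last species dies.

\subsection{Main Results for the Yule-$\Lambda$ Nested Coalescent}
We write $\mathcal{S}$ for the probability distributions on the compact space $\mathbb{N}^+\cup\{\infty\}$, with the topology of weak convergence. The mean of $\mu\in\mathcal{S}$ is $M(\mu)=\sum_{k\geqslant1}\mu([k,\infty])$, and $\mathcal{S}_1=\{\mu\in\mathcal{S}:M(\mu)<\infty\}$. For $\mu\in\mathcal{S}$, let $G(\mu)$ be the law of
$$L_{W_1+W_2}(Y),$$
where $W_1,W_2\sim\mu$, $Y\sim\text{Exp}(c)$, and these three variables and the coalescent are independent. The RDE is
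\begin{equation}\label{rde}
G(\nu)=\nu.
\end{equation}

\begin{Theo}\label{main}
If $c<E[1/X]<\infty$, then (\ref{rde}) has exactly one solution $\nu_c^*$ in $\mathcal{S}_1$. Moreover, $G^d(\mu)\to\nu_c^*$ as $d\to\infty$ for every $\mu\in\mathcal{S}_1$.
\end{Theo}

The first assertion is Theorem 1 of \cite{gui}. The idea of the proof is as follows. Applying $G^d$ to $\delta_1$ amounts to running the coalescent on a binary tree of depth $d$ with one lineage per leaf. One further iteration amounts to adding a second lineage at a fixed proportion of the leaves, on average. The means of $G^d(\delta_1)$ converge, so this addition has a vanishing effect at the root. Extra lineages have diminishing returns, so adding any number of lineages with finite mean at each leaf also has a vanishing effect.

Marked lineages on a binary tree, and the monotonicity of their survival probability, already appear in the proof of Lemma 9 of \cite{gui}. The new step is to control that probability by the increments of the means of $G^d(\delta_1)$. The two inequalities used for this are standard for submodular functions \cite{nww}, and the principle that concavity forces uniqueness of a fixed point goes back to Krasnosel'skii \cite{kras}.

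The next result is Theorem 2 of \cite{gui}. For $m\leqslant s$, let $N^s_1,\ldots,N^s_m$ be the numbers of lineages in the surviving species just before the number of species drops from $m$ to $m-1$. We list the species in random order. When all $n_k$ are equal, listing them by label gives the same law.

\begin{Theo}\label{conv}
Suppose $E[1/X]<\infty$, fix $m$, and let $s\to\infty$.
\begin{enumerate}
\item If $c<E[1/X]$ and $n_k=1$ for all $k$, then the law of $(N^s_1,\ldots,N^s_m)$ converges to $(\nu_c^*)^{\otimes m}$.
\item If $n_k=\infty$ for all $k$, then it converges to $(\nu_c')^{\otimes m}$, where $\nu_c'=\lim_{d\to\infty}G^d(\delta_\infty)$. We have $\nu_c'(\{\infty\})=\max\{0,1-\ell/c\}$.
\end{enumerate}
\end{Theo}

Theorems \ref{main} and \ref{conv} are proved in Section 2. In Section 3 we use Theorem \ref{main} to decide when other solutions exist.

\begin{Theo}\label{inf}
Suppose $c<E[1/X]<\infty$. If $c>P(X=1)$, then (\ref{rde}) has uncountably many solutions with infinite mean and no mass at $\infty$. If $c\leqslant P(X=1)$, then $\nu_c^*$ is its only solution in $\mathcal{S}$.
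\end{Theo}

Theorem 3 of \cite{gui} asserts that such a solution exists if $a<\infty$, $c<E[(1-(1-X)^{1/2})/X^2]$, and $E[(1-(1-X)^n)/X^2]=o(n^p)$ for some $p<1$. These hypotheses imply $c<a$. Theorem \ref{inf} shows that the last two can be replaced by $c<a$, but that the condition $c>P(X=1)$ has to be added. For example, $\Lambda=\delta_1$ and $c=1/2$ satisfy all three hypotheses, yet the solution is unique. The proof in \cite{gui} uses an $\alpha\in(0,1)$ with $E[(1-(1-X)^\alpha)/X^2]=c$, and in this example there is none.

\section{Existence and Uniqueness of the Solution on $\mathcal{S}_1$ to the RDE}
Let $\preceq$ denote the stochastic order. Since $L_n(t)$ is nondecreasing in $n$, the map $G$ is monotone: $\mu\preceq\nu$ implies $G(\mu)\preceq G(\nu)$. Since $L_n(t)\to L_\infty(t)$, the function $(i,j)\mapsto E[g(L_{i+j}(Y))]$ is continuous whenever $g$ is continuous on $\mathbb{N}^+\cup\{\infty\}$, so $G$ is continuous on $\mathcal{S}$. Put
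$$\mu_d=G^d(\delta_1),\qquad M_d=M(\mu_d).$$

\subsection{Existence of the Solution to the RDE}
As in \cite{gui}, we use monotone iteration (see also \cite{ab}) and a linear bound on the means. We obtain the bound by a direct count, in the spirit of the primary and secondary clusters of \cite{gim}.

\begin{Lemma}\label{exist}
If $c<a$, then $\mu_d$ increases to a solution $\nu_c^*\in\mathcal{S}_1$ of (\ref{rde}), and $M_d\uparrow M(\nu_c^*)$.
\end{Lemma}
\begin{proof}
Since $\delta_1\preceq G(\delta_1)$, the sequence $\mu_d$ increases to some $\nu_c^*\in\mathcal{S}$, which solves (\ref{rde}) by continuity. Monotone convergence gives $M_d\uparrow M(\nu_c^*)$. It remains to bound $M_d$.

Count the blocks at time $t$ by their smallest elements. No point before time $t$ marks two of these elements, because it would have merged their blocks. So $L_n(t)$ is at most the number of elements of $[n]$ not yet marked, plus the number of points that have marked some element of $[n]$. Such points arrive at rate $\psi(n)=E[(1-(1-X)^n)/X^2]$. Hence $E[L_n(t)]\leqslant ne^{-at}+t\psi(n)$, and
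$$E[L_n(Y)]\leqslant\frac{c}{c+a}\,n+\frac{\psi(n)}{c}.$$
Here $c/(c+a)<1/2$, and $\psi(n)/n\to0$ by dominated convergence with bound $1/X$. Thus there are $\gamma\in(0,1)$ and $C<\infty$ such that $E[L_n(Y)]\leqslant\gamma n/2+C$ for all $n$. This gives $M_{d+1}\leqslant\gamma M_d+C$, so $M_d$ is bounded.
\end{proof}

\subsection{Uniqueness of the Solution to the RDE}
Fix $d$, and let $V$ be the set of $2^d$ leaves of the complete binary tree of depth $d$. Given $w\in(\mathbb{N}^+)^V$, start $w_v$ lineages at each leaf $v$. At each internal vertex, pool the lineages coming from the two children and run an independent $\Lambda$-coalescent on them for an independent $\text{Exp}(c)$ time. Let $f(w)$ be the expected number of lineages that leave the root. By induction on $d$,
\begin{equation}\label{tree}
E[f(W)]=M(G^d(\mu))\quad\text{if the $W_v$ are independent with law $\mu\in\mathcal{S}_1$.}
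\end{equation}
Let $\Delta_v(w)$ be the change in $f(w)$ when $w_v$ is increased by one. Inequalities between vectors are understood coordinatewise.

\begin{Lemma}\label{dim}
If $w\leqslant w'$, then $\Delta_v(w)\geqslant\Delta_v(w')\geqslant0$.
\end{Lemma}
\begin{proof}
If we ignore some of the initial lineages, the rest evolve as in the process started from them alone. This is consistency, applied at each vertex from the leaves to the root. Now start from $w$ together with one extra lineage at $v$. Ignoring the extra lineage lowers the count at the root by one if it never merges with any of the others, and leaves the count unchanged otherwise. So $\Delta_v(w)$ is the probability that the extra lineage never merges with any of the $w$ lineages. If we start from $w'$ and the extra lineage avoids all of the $w'$ lineages, then it avoids any fixed $w$ of them.
\end{proof}

\begin{Lemma}\label{key}
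Let $q=P(L_2(Y)=2)=c/(1+c)$. For all $\mu\in\mathcal{S}_1$ and $d\geqslant0$,
$$M(G^d(\mu))-M_d\leqslant\frac{M(\mu)}{q}\,(M_{d+1}-M_d).$$
\end{Lemma}
\begin{proof}
Let $U_v$, $v\in V$, be independent with law $G(\delta_1)$, so that $U_v=2$ with probability $q$ and $U_v=1$ otherwise. Write $\mathbf{1}=(1,\ldots,1)$. By (\ref{tree}), $f(\mathbf{1})=M_d$ and $E[f(U)]=M_{d+1}$. Let $U^v$ be the vector $U$ with its $v$th coordinate reset to $1$, and set
$$D=\sum_{v\in V}E[\Delta_v(U^v)].$$

Go from $\mathbf{1}$ to $U$ by adding one lineage at a time. Just before a lineage is added at $v$, the configuration is at most $U^v$. By Lemma \ref{dim},
$$f(U)-f(\mathbf{1})\geqslant\sum_{v\in V}(U_v-1)\Delta_v(U^v).$$
Since $U_v$ is independent of $U^v$, taking expectations gives
\begin{equation}\label{lower}
M_{d+1}-M_d\geqslant qD.
\end{equation}

Next let $W_v$, $v\in V$, be independent with law $\mu$ and independent of $U$. Go from $U$ to $U+W-\mathbf{1}$ in the same way. Now every configuration along the way is at least $U^v$, so Lemma \ref{dim} gives
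$$f(W)\leqslant f(U+W-\mathbf{1})\leqslant f(U)+\sum_{v\in V}(W_v-1)\Delta_v(U^v).$$
Taking expectations and using (\ref{lower}),
$$M(G^d(\mu))\leqslant M_{d+1}+(M(\mu)-1)D\leqslant M_{d+1}+\frac{M(\mu)-1}{q}\,(M_{d+1}-M_d).$$
Subtract $M_d$ and use $1\leqslant1/q$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{exist} provides a solution $\nu_c^*\in\mathcal{S}_1$ and shows that $M_{d+1}-M_d\to0$. Let $\mu\in\mathcal{S}_1$. By monotonicity $G^d(\mu)\succeq\mu_d$, so by Lemma \ref{key},
$$\sum_{k\geqslant1}\left|G^d(\mu)([k,\infty])-\mu_d([k,\infty])\right|=M(G^d(\mu))-M_d\to0.$$
Since $\mu_d\to\nu_c^*$, it follows that $G^d(\mu)\to\nu_c^*$. If $\mu$ solves (\ref{rde}), then $G^d(\mu)=\mu$ for all $d$, so $\mu=\nu_c^*$.
\end{proof}

The convergence is geometric. Indeed, with $M^*=M(\nu_c^*)$, Lemma \ref{key} for $\mu=\nu_c^*$ rearranges to $M^*-M_{d+1}\leqslant(1-q/M^*)(M^*-M_d)$.

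\subsection{Proof of Theorem \ref{conv}}
\begin{Lemma}\label{mass}
If $\mu(\{\infty\})=p$, then $G(\mu)(\{\infty\})=\varphi(p)$, where $\varphi(p)=cp(2-p)/(c+\ell)$.
\end{Lemma}
\begin{proof}
We have $P(W_1+W_2=\infty)=p(2-p)$, so it suffices to show that $P(L_\infty(Y)=\infty)=c/(c+\ell)$. Points with $x=1$ arrive at rate $\ell$ and leave a single block. With probability $c/(c+\ell)$, none arrives before time $Y$. The sum of the $x$-coordinates of the points before $Y$ has mean $a/c<\infty$, so on this event the product $\prod(1-x)$ over these points is almost surely positive. Given $Y$ and the points, each integer independently stays unmarked with probability equal to this product. Hence infinitely many singletons remain.
\end{proof}

The next argument is a pathwise form of the comparison used in \cite{gui}.

\begin{proof}[Proof of Theorem \ref{conv}]
The time spent with $j$ species is $\text{Exp}(cj)$, and the pair of species that merges is uniform. So, as observed in \cite{guiK}, the time-reversed species forest consists of $m$ independent Yule trees of rate $c$, cut just before the time $\sigma_s$ at which they first have $s+1$ branches in total. We use the same infinite trees for all $s$. Then $\sigma_s\to\infty$ almost surely.

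Give each edge $e$, of length $Y_e$, an independent coalescent with block counts $L^e_n(t)$. Define the output of $e$ to be $L^e_n(Y_e)$, where $n$ is the sum of the outputs of its two children. Fix one of the trees, and regard its initial edge as generation $0$. For $i\in\{1,\infty\}$, let $Z^i_d$ be the output of the initial edge when all outputs in generation $d$ are set to $i$. Then $Z^i_d$ has law $G^d(\delta_i)$, and there are monotone limits $Z^1_d\uparrow Z^1$ and $Z^\infty_d\downarrow Z^\infty$.

Suppose $n_k=i$ for all $k$. The count $N^s$ for this tree is given by the same recursion, except that an edge cut at time $\sigma_s$ has output $L^e_i(t_e)$, where $t_e\leqslant Y_e$ is its retained length. For fixed $d$ and all large $s$, no edge of generation less than $d$ is cut, so
$$Z^1_d\leqslant N^s\leqslant Z^\infty_d.$$
On the other hand, fix $s$ and take $d$ larger than the generation of every cut edge. If $i=1$, each cut edge has the least possible output, so $N^s\leqslant Z^1_d\leqslant Z^1$. If $i=\infty$, each cut edge has output $L^e_\infty(t_e)\geqslant L^e_n(Y_e)$ for every $n$, so $N^s\geqslant Z^\infty_d\geqslant Z^\infty$. In both cases $N^s\to Z^i$ almost surely. The limits for the $m$ trees are independent, with law $\nu_c^*$ in the first case and $\nu_c'$ in the second.

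Finally, $P(Z^\infty=\infty)$ is the limit of $p_d=P(Z^\infty_d=\infty)$. We have $p_0=1$ and $p_{d+1}=\varphi(p_d)$ by Lemma \ref{mass}. As $\varphi$ is increasing on $[0,1]$, the limit is its largest fixed point in $[0,1]$, namely $\max\{0,1-\ell/c\}$.
\end{proof}

\section{Existence of Solutions with Infinite Mean to the RDE}
By Theorem \ref{main}, any solution other than $\nu_c^*$ has infinite mean, so no tail estimates are needed. We truncate $G$ at a high level, push some mass up to that level, and show that the pushed mass vanishes in the limit. Perturbation arguments of this kind are familiar for order-preserving maps; compare \cite{dh}.

\subsection{Proof of Theorem \ref{inf}}
\begin{proof}[Proof of Theorem \ref{inf}]
Suppose first that $c>\ell$. Choose $k$ with $\nu_c^*([k])>\ell/c$, and write $h(\mu)=\mu([k])$. Fix any $y$ with $\ell/c<y<h(\nu_c^*)$. It suffices to find a solution $\nu$ with $h(\nu)=y$ and $\nu(\{\infty\})=0$.

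For $n>k$, let $H_n(\mu)$ be the law of $\min\{W,n\}$, where $W\sim G(\mu)$, and define
$$T_n(\mu)=\theta(\mu)H_n(\mu)+(1-\theta(\mu))\delta_n,\qquad \theta(\mu)=\frac{y}{\max\{y,h(G(\mu))\}}.$$
Then $h(T_n(\mu))=\min\{y,h(G(\mu))\}$. The map $T_n$ sends the simplex of distributions on $[n]$ continuously into itself, so it has a fixed point $\rho_n$ by Brouwer's theorem.

We claim that $h(\rho_n)=y$. Otherwise $h(\rho_n)=h(G(\rho_n))<y$, so $\theta(\rho_n)=1$ and $\rho_n=H_n(\rho_n)\preceq G(\rho_n)$. By monotonicity and Theorem \ref{main}, $\rho_n\preceq G^d(\rho_n)\to\nu_c^*$. This gives $h(\rho_n)\geqslant h(\nu_c^*)>y$, a contradiction.

Along a subsequence, $\rho_n\to\nu$ in $\mathcal{S}$ and $\theta(\rho_n)\to\theta\in[0,1]$. By continuity of $G$,
$$\nu=\theta G(\nu)+(1-\theta)\delta_\infty,\qquad h(\nu)=y.$$
Let $p=\nu(\{\infty\})$. Then $p\leqslant1-y<1-\ell/c$, and Lemma \ref{mass} gives
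$$p=\theta\varphi(p)+1-\theta\geqslant\varphi(p).$$
But $\varphi(r)>r$ for $0<r<1-\ell/c$. Hence $p=0$, which forces $\theta=1$ and $\nu=G(\nu)$.

Now suppose that $c\leqslant\ell$, and return to the tree in the proof of Theorem \ref{conv}. Call an edge $e$ closed if its Poisson process has a point with $x=1$ before time $Y_e$, and open otherwise. A closed edge has output $1$ whatever its input. Edges are open independently with probability $c/(c+\ell)\leqslant1/2$, so the open cluster of the initial edge is almost surely finite. Thus $Z^1_d=Z^\infty_d$ for all large $d$, and $\nu_c'=\nu_c^*$. Any solution $\nu$ satisfies $G^d(\delta_1)\preceq\nu\preceq G^d(\delta_\infty)$ for all $d$, so $\nu=\nu_c^*$.
\end{proof}

\end{document}
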